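\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[hscale=0.72,vscale=0.78,centering]{geometry}
\usepackage{amsmath,amssymb,bm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\bx}{\bm x}
\newcommand{\bX}{\bm X}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Gradient estimates for the Nash system]{Optimal gradient estimates for the Nash system of large population games without monotonicity}
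\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the system of $N$ Hamilton--Jacobi equations that describes the closed-loop Nash equilibrium of a stochastic differential game with mean field interaction on the torus. We prove that the quadratic mean of the players' strategies, and the quadratic mean of their influences on any given player, are bounded pointwise and uniformly in $N$. This holds on any time horizon, for Hamiltonians of quadratic growth, with or without common noise, and with no monotonicity or smallness condition. We then show that the estimate is optimal. In an explicit smooth game on the circle with Hamiltonian $p^2/2$, the mean square influence does not tend to zero, and both bounds fail when the exponent $2$ is replaced by any larger one. In particular, the equilibrium strategies of a smooth game need not be bounded uniformly in the number of players.
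\end{abstract}

\maketitle

\noindent{\bf Keywords:} Nash system; mean field games; master equation; a priori estimates.

\noindent{\bf MSC Classification (2020):} Primary 49N80; secondary 35K40, 35B45, 91A15.

\section{Introduction}

Mean field game theory, initiated by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}, describes the equilibria of games in which many players interact through their empirical distribution. In the simplest game with $N$ players, the closed-loop equilibrium is given by the \emph{Nash system}
\begin{equation}\label{model}
-\partial_tv^i-\sum_{j}\Delta_jv^i+\tfrac12|D_iv^i|^2+\sum_{j\ne i}D_jv^j\cdot D_jv^i=0,\qquad v^i(T,\bx)=G(x_i,m_{\bx}),
\end{equation}
where $\bx=(x_1,\dots,x_N)$, $m_{\bx}=\frac1N\sum_j\delta_{x_j}$ and $D_j$ is the gradient in $x_j$. The vector $-D_iv^i$ is the strategy of player $i$. For $j\neq i$, the vector $D_jv^i$ is the \emph{influence} of player $j$ on the value of player $i$. Lions \cite{Lions} proposed to derive the limit of \eqref{model}, which is the master equation, from estimates of the form
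\begin{equation}\label{lions}
|D_iv^i|\le C,\qquad |D_jv^i|\le C/N\quad(j\ne i).
\end{equation}

Such estimates were long out of reach, and the theory took another route. Chassagneux, Crisan and Delarue \cite{CCD} constructed classical solutions of the master equation, for short horizons in general and for arbitrary horizons under monotonicity or convexity conditions. They pointed to the convergence of $N$-player equilibria as a main use of such solutions, and Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} proved this convergence for monotone games. Estimates of the type \eqref{lions} have since been obtained directly by Cirant and Redaelli \cite{CR}, see also \cite{CJR,JM}. They require data that are monotone up to an error which is small compared with the horizon.

Outside this regime the limit game may have several equilibria, and the master equation develops shocks. Lacker \cite{La} and Lacker and Le Flem \cite{LF} showed by compactness that limits of closed-loop equilibria are weak mean field equilibria. The limit has been identified in particular models \cite{CDFP,DFT} and, for open-loop equilibria, in submodular potential games \cite{DJS}. Little is known about the derivatives of the solution of \eqref{model} in this regime. The regularity theory of Bensoussan and Frehse \cite{BF} and of Xing and \v Zitkovi\'c \cite{XZ} applies for each $N$, with constants that deteriorate as $N$ grows. The second bound in \eqref{lions} cannot survive a shock. The first one looks more robust, since its analogue holds for every equilibrium of the limit game. In \cite{CDLL,La} the strategies are bounded by assumption.

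This paper determines what replaces \eqref{lions} for a general game. We prove that
\begin{equation}\label{main}
\frac1N\sum_{j}|D_jv^j|^2\le C,\qquad \frac1N\sum_{j}|D_jv^i|^2\le C
\end{equation}
at every time and in every configuration. So the values are $CN$-Lipschitz for the $2$-Wasserstein distance, and a shock of the master equation is spread over a layer of width at least $c/N$. We also prove that neither the power of $N$ nor the exponent $2$ in \eqref{main} can be improved, even for \eqref{model} with one fixed smooth cost $G$. Hence the first bound in \eqref{lions} is false as well. To the best of our knowledge, \eqref{main} is the first pointwise bound on equilibrium strategies that is uniform in $N$ without monotonicity, smallness or a constraint on the controls.

The proof of \eqref{main} starts from a change of unknown. The vector $(v^1,\dots,v^N)$ has norm of order $\sqrt N$, and the Lyapunov functions of \cite{BF,XZ} depend at least exponentially on the size of the unknown. We introduce a \emph{shadow player}, who optimizes against the $N$ players and is ignored by them. This is an $N$-player counterpart of the tagged flow that defines the decoupling field in \cite{CCD}. The shadow value, together with its $N$ differences with the true values, turns out to be bounded in a Hilbert space uniformly in $N$. The reason is the orthogonality of the effects of independent noises, an idea that also underlies \cite{FLP,AS,La}. We then run the hole-filling method of \cite{St,BF,XZ} in that space. The Gaussian Poincar\'e inequality keeps it free of the dimension.

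The counterexample rests on an explicit local classical solution of the master equation whose characteristics focus into a shock. Near some distributions on the shock, most players have almost no effect on which side the population takes. Their noise then hardly smooths the shock, and the few remaining players acquire a very large influence.

We do not settle the selection problem, that is, we do not identify the limit of the equilibria after a shock. We also obtain no rate of divergence in the counterexample.

Section \ref{s2} contains the setting and the statements. The shadow player is studied in Section \ref{s3}, the estimate \eqref{main} is proved in Section \ref{s4}, and the counterexample occupies Section \ref{s5}. Two technical lemmas are proved in the Appendix.

\section{General set-up and overview of the results}\label{s2}

Let $\T=\R/2\pi\mathbb Z$, $d\ge1$, $T>0$ and $\beta\ge0$. Player $i$ controls a state in $\T^d$,
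\[
\mathrm dX^i_t=\alpha^i_t\ud t+\sqrt2\ud W^i_t+\sqrt{2\beta}\ud W^0_t,
\]
where $W^0,\dots,W^N$ are independent Brownian motions. The game is specified by a Hamiltonian $H(y,p,m)$ and a terminal cost $G(y,m)$, with $y\in\T^d$, $p\in\R^d$ and $m\in\mathcal P(\T^d)$. The equilibrium strategies are $b^j=-D_pH(x_j,D_jv^j,m_{\bx})$, where $v^1,\dots,v^N$ solve the Nash system
\begin{equation}\label{nash}
-\partial_tv^i-\sum_j\Delta_jv^i-\beta\sum_{j,l}\Tr D^2_{jl}v^i+H(x_i,D_iv^i,m_{\bx})-\sum_{j\ne i}b^j\cdot D_jv^i=0
\end{equation}
on $[0,T]\times(\T^d)^N$, with $v^i(T,\bx)=G(x_i,m_{\bx})$. The dependence on $N$ is left implicit.

\subsection{Assumptions}
Set $s=\lfloor d/2\rfloor+2$.

\begin{Assumption}[H0]
For every $N$, the maps $(y,p,\bx)\mapsto H(y,p,m_{\bx})$ and $(y,\bx)\mapsto G(y,m_{\bx})$ are of class $C^\infty$.
\end{Assumption}

\begin{Assumption}[H1]
There are constants $K$ and $(K_R)_{R>0}$ such that, for all $m$, $|D^2_{pp}H|\le K$, $\|G(\cdot,m)\|_{C^{s+2}}\le K$ and $\|H(\cdot,\cdot,m)\|_{C^{s+2}(\T^d\times\{|p|\le R\})}\le K_R$.
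\end{Assumption}

\begin{Assumption}[H2]
There is $\Lambda\ge1$ such that $\|G(\cdot,m)-G(\cdot,m')\|_{C^s}\le\Lambda W_1(m,m')$.
\end{Assumption}

The smoothness in (H0) is only qualitative, and $H$ need not be convex or separable. For fixed $N$, \eqref{nash} has a unique smooth solution near the terminal time, which extends as long as its gradient stays bounded \cite{LSU}. The estimates below are a priori estimates on smooth solutions, so they also give existence on $[0,T]$.

\subsection{The shadow player}
An additional player who is exposed to the common noise, but does not enter the empirical measure or the strategies of the others, has the following value function.

\begin{Definition}
The shadow value $w(t,y,\bx)$ is the solution of
\begin{equation}\label{shadow}
-\partial_tw-\Delta_yw-\sum_j\Delta_jw-\beta\Tr\Bigl(D_y+\sum_jD_j\Bigr)^{\otimes2}w+H(y,D_yw,m_{\bx})-\sum_jb^j\cdot D_jw=0
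\end{equation}
with $w(T,y,\bx)=G(y,m_{\bx})$.
\end{Definition}

Given the $b^j$, this is a scalar uniformly parabolic equation with smooth coefficients and quadratic growth. It has a unique smooth solution \cite[Chapter V]{LSU}.

\subsection{Main results}
Throughout, $C$ denotes a constant that depends only on $d$, $\beta$, $K$, $(K_R)$ and an upper bound for $T$. It never depends on $N$ or $\Lambda$.

\begin{Theorem}\label{thA}
Under {\rm (H0)--(H2)}, for all $N$ and all $(t,\bx)\in[0,T]\times(\T^d)^N$,
\[
\frac1N\sum_{j=1}^N|D_jv^j|^2+\max_{i}\frac1N\sum_{j=1}^N|D_jv^i|^2\le C+\frac CN\min\Bigl\{\Lambda^2,\frac1{T-t}\Bigr\}.
\]
\end{Theorem}

Since $|b^j|\le C(1+|D_jv^j|)$, the same bound holds for $\frac1N\sum_j|b^j|^2$. The regularity of the data in the measure matters only within time $1/N$ of the horizon. The first stage of the proof is the following comparison, in which the sums are not divided by $N$.

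\begin{Proposition}\label{prop}
Under {\rm (H0)--(H1)}, for all $N$ and $(t,\bx)$,
\[
\sum_{i}|v^i(t,\bx)-w(t,x_i,\bx)|^2+\E\int_t^T\sum_{i}\bigl|D_iv^i(r,\bX_r)-D_yw(r,X^i_r,\bX_r)\bigr|^2\ud r\le C,
\]
where $\bX$ is the equilibrium state process started from $(t,\bx)$.
\end{Proposition}

The second theorem shows that Theorem \ref{thA} is optimal.

\begin{Theorem}\label{thB}
Let $d=1$, $\beta=0$, $H=p^2/2$ and $T>0$. There is a terminal cost $G$, independent of $N$, infinitely differentiable in $y$ and $m$ and satisfying {\rm (H0)--(H2)}, such that
\begin{equation}\label{B1}
\liminf_{N\to\infty}\ \sup_{t,\bx}\ \frac1{N^2}\sum_{i\ne j}|D_jv^i|^2>0,
\end{equation}
and, for every $q>2$,
\begin{equation}\label{B2}
\lim_{N\to\infty}\ \sup_{t,\bx}\ \frac1N\sum_{j}|D_jv^j|^q=\lim_{N\to\infty}\ \sup_{t,\bx}\ \frac1{N^2}\sum_{i\ne j}|D_jv^i|^q=+\infty.
\end{equation}
In particular $\|D_1v^1\|_\infty$ and $\|D_2v^1\|_\infty$ tend to infinity with $N$.
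\end{Theorem}

The same example works in any dimension, with a cost that ignores the additional coordinates.

\subsection{Frequently used notations}
We absorb the common noise into one more variable $x_0\in\R^d$, by replacing $y$ with $y+\sqrt\beta x_0$ and each $x_j$ with $x_j+\sqrt\beta x_0$ in $v^i$, $w$, $b^j$, $H(y,p,m_{\bx})$ and $G(y,m_{\bx})$. We keep the names $v^i,w,b^j$, call the last two functions $h(y,p,\bx)$ and $g(y,\bx)$, and now write $\bx=(x_0,\dots,x_N)$. All functions are periodic in $\bx$. If $\beta=0$, nothing depends on $x_0$.

Let $D$ and $\Delta$ be the gradient and the Laplacian in all of $\bx$. Put $b=(0,b^1,\dots,b^N)$ and $\cL=\partial_t+\Delta+b\cdot D$. Equations \eqref{nash} and \eqref{shadow} become
\begin{equation}\label{eqs}
\cL v^i=h(x_i,D_iv^i,\bx)+b^i\cdot D_iv^i,\qquad(\cL+\Delta_y)w=h(y,D_yw,\bx).
\end{equation}
We write $\bX$ for the diffusion generated by $\Delta+b\cdot D$, and $P_r=e^{r\Delta}$, $P^y_r=e^{r\Delta_y}$. By It\^o's formula, any smooth $F(t,y,\bx)$ satisfies
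\begin{equation}\label{duh}
F(t,\cdot,\bx)=\E\Bigl[P^y_{\sigma-t}F(\sigma,\cdot,\bX_\sigma)-\int_t^\sigma P^y_{r-t}\bigl((\cL+\Delta_y)F\bigr)(r,\cdot,\bX_r)\ud r\Bigr]
\end{equation}
when $\bX_t=\bx$ and $\sigma\in[t,T]$ is a stopping time.

The norm of $\cH=H^s(\T^d)$ is written $\|\cdot\|$; note that $\cH\subset C^1(\T^d)$. If $f$ takes values in a Hilbert space, $|Df|$ is the Hilbert--Schmidt norm of its differential. We set $\la\varphi,m\ra=\int\varphi\ud m$.

\section{The shadow player -- proof of Proposition \ref{prop}}\label{s3}

The drift $b$ does not depend on $y$, so it does not affect the regularity of $w$ in that variable. The following lemma is proved in the Appendix.

\begin{Lemma}\label{reg}
For all $i$ and $(t,\bx)$, $|v^i(t,\bx)|+\|w(t,\cdot,\bx)\|_{C^{s+2}}\le C$.
\end{Lemma}

We view $w$ as a function of $(t,\bx)$ with values in $\cH$. By Lemma \ref{reg} and \eqref{eqs},
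\begin{equation}\label{wb}
\|w\|+\|\cL w\|\le C.
\end{equation}
Our new unknown is
\[
Z=(w,e)\in\cH\times\R^N,\qquad e^i(t,\bx)=v^i(t,\bx)-w(t,x_i,\bx),
\]
where $\R^N$ carries the unnormalized Euclidean norm. We write $D_jw(x_i)$ for the derivative of $w$ in $x_j$ at fixed $y$, evaluated afterwards at $y=x_i$. With $p^i=D_yw(t,x_i,\bx)$,
\begin{equation}\label{dec}
D_jv^i=\mathbf 1_{\{i=j\}}\,p^i+D_jw(x_i)+D_je^i.
\end{equation}
Since $|p^i|\le C$ and $|D_jw(x_i)|\le C\|D_jw\|$, this gives
\begin{equation}\label{ctl}
\sum_i|D_iv^i-p^i|^2\le C|DZ|^2,\qquad |Dv^i|\le C+C|DZ|,\qquad |b|^2\le C(N+|DZ|^2).
\end{equation}

\begin{Lemma}\label{eqe}
We have $e(T,\cdot)=0$ and $\cL e^i=Q^i+L^i$, where $L^i=-2\Tr D_yD_iw(x_i)$ and
\[
|Q^i|\le C_1\bigl(\|D_iw\|^2+|D_ie^i|^2\bigr),\qquad |L^i|\le C_1\|D_iw\|.
\]
\end{Lemma}

\begin{proof}
By the chain rule and \eqref{eqs},
\[
\cL\bigl[w(t,x_i,\bx)\bigr]=h(x_i,p^i,\bx)+b^i\cdot p^i+2\Tr D_yD_iw(x_i).
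\]
Subtracting this from the equation for $v^i$ gives $\cL e^i=Q^i+L^i$ with
\[
Q^i=h(x_i,D_iv^i,\bx)-h(x_i,p^i,\bx)-D_ph(x_i,D_iv^i,\bx)\cdot(D_iv^i-p^i).
\]
Thus $|Q^i|\le\frac K2|D_iv^i-p^i|^2$. The bounds follow from \eqref{dec} and $\cH\subset C^1$.
\end{proof}

The $i$th source term involves only derivatives in $x_i$. The sources can therefore be summed over $i$ without losing a factor $N$.

\begin{Lemma}\label{lyap}
We have $|Z|\le C$. For every $c$ in the closed convex hull of $0$ and the range of $Z$, there is a smooth function $\Psi_c(t,\bx)$ such that
\begin{equation}\label{psi}
0\le\Psi_c\le C|Z-c|^2,\qquad \cL\Psi_c\ge|DZ|^2-C.
\end{equation}
\end{Lemma}

\begin{proof}
Write $c=(c_w,c^1,\dots,c^N)$. By Lemma \ref{reg}, $\|w-c_w\|\le C$ and $|e^i-c^i|\le C$ for each $i$. Let $\varphi(z)=\cosh((C_1+1)z)-1$. Then $\varphi''-C_1|\varphi'|\ge1$. On bounded sets, $\varphi$ is comparable to $z^2$, $|\varphi'|\le C$ and $|\varphi'|^2\le C\varphi$. Evaluating $\varphi$ and its derivatives at $e^i-c^i$, Lemma \ref{eqe} yields
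\[
\cL[\varphi(e^i-c^i)]\ge|De^i|^2-C_1|\varphi'|\bigl(\|D_iw\|^2+\|D_iw\|\bigr)\ge|De^i|^2-C\varphi-C\|D_iw\|^2.
\]
By \eqref{wb}, $\cL\|w-c_w\|^2\ge2|Dw|^2-C$, and $|Dw|^2\ge\sum_i\|D_iw\|^2$. Hence, for a large enough constant $A$, the function
\[
\Psi_c=A\|w-c_w\|^2+\sum_i\varphi(e^i-c^i)
\]
is comparable to $|Z-c|^2$ and satisfies
\begin{equation}\label{psi2}
\cL\Psi_c\ge|DZ|^2-C(1+\Psi_c).
\end{equation}
Take $c=0$. Since $e(T,\cdot)=0$, we have $\Psi_0(T,\cdot)\le C$, and the maximum principle gives $\Psi_0\le C$. Thus $|Z|\le C$. It follows that $\Psi_c\le C$ for every admissible $c$, and \eqref{psi2} becomes \eqref{psi}.
\end{proof}

It\^o's formula for $\Psi_0(r,\bX_r)$ now gives, from any starting point,
\begin{equation}\label{energy}
\E\int_t^T|DZ(r,\bX_r)|^2\ud r\le C.
\end{equation}
Proposition \ref{prop} follows from $|Z|\le C$, \eqref{energy} and \eqref{ctl}. \qed

\section{Dimension-free regularity -- proof of Theorem \ref{thA}}\label{s4}

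By \eqref{ctl}, it suffices to prove that
\begin{equation}\label{DZ}
|DZ(t,\bx)|^2\le C\bigl(N+\min\{\Lambda^2,(T-t)^{-1}\}\bigr).
\end{equation}
The natural time scale is $\bar\tau(t)=\min\{1/N,T-t\}$. Given $(t,\bx)$ with $t<T$, let $\bm B$ be the process generated by $\Delta$ with $\bm B_0=\bx$, and put
\[
V(\tau)=\E\bigl|Z(t+\tau,\bm B_\tau)-\E Z(t+\tau,\bm B_\tau)\bigr|^2 .
\]

\subsection{Decay of the variance}

\begin{Lemma}\label{hole}
There is $\gamma>0$, with the same dependence as $C$, for which the following holds. For every $(t,\bx)$ and $0<\tau_0\le\bar\tau(t)$, some $\tau\in[\tau_0/2,\tau_0]$ satisfies $V(\tau)\le C(\tau_0/\bar\tau(t))^\gamma$.
\end{Lemma}

\begin{proof}
\emph{First step.} We remove the drift from \eqref{psi}. Let $Y_c=e^{A\Psi_c}-1$, where $A\ge2$ is a new constant. Then
\[
(\partial_t+\Delta)Y_c=Ae^{A\Psi_c}\bigl(\cL\Psi_c-b\cdot D\Psi_c+A|D\Psi_c|^2\bigr)\ge Ae^{A\Psi_c}\Bigl(|DZ|^2-C-\frac{|b|^2}{4A}\Bigr).
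\]
By \eqref{ctl}, we can choose $A$ independent of $N$ so that the last bracket is at least $\frac12|DZ|^2-CN$. Since $0\le\Psi_c\le C$, we obtain
\begin{equation}\label{Y}
0\le Y_c\le C|Z-c|^2,\qquad(\partial_t+\Delta)Y_c\ge|DZ|^2-CN.
\end{equation}

\emph{Second step.} Set
\[
\Phi(\tau)=N\tau+\int_0^\tau\E|DZ(t+r,\bm B_r)|^2\ud r .
\]
It\^o's formula and \eqref{Y}, with $c=\E Z(t+\tau,\bm B_\tau)$, give $\Phi(\tau)\le CV(\tau)+CN\tau$. In particular $\Phi(\bar\tau)\le C$, where $\bar\tau=\bar\tau(t)$. The Gaussian Poincar\'e inequality, applied to each coordinate of $Z$, gives
\[
V(\tau)\le2\tau\,\E|DZ(t+\tau,\bm B_\tau)|^2\le2\tau\Phi'(\tau).
\]
As $N\le\Phi'$, we get $\gamma\Phi(\tau)\le\tau\Phi'(\tau)$ for a constant $\gamma>0$. Integrating, $\Phi(\tau_0)\le C(\tau_0/\bar\tau)^\gamma$. Finally, some $\tau\in[\tau_0/2,\tau_0]$ has $\Phi'(\tau)\le2\Phi(\tau_0)/\tau_0$, and then $V(\tau)\le4\Phi(\tau_0)$.
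\end{proof}

\subsection{From the variance to the gradient}
Let $f$ be bounded with values in a Hilbert space, and let $\xi$ be a standard Gaussian vector. The partial derivatives of $P_rf$ are $(2r)^{-1/2}\E[f(\bx+\sqrt{2r}\xi)\xi_l]$. The $\xi_l$ are centered and orthonormal, so Bessel's inequality gives
\begin{equation}\label{bessel}
|DP_rf(\bx)|^2\le\frac1{2r}\,\E|f(\bm B_r)-\E f(\bm B_r)|^2.
\end{equation}
By Lemma \ref{eqe}, $|\cL e|\le\sum_i|Q^i|+(\sum_i|L^i|^2)^{1/2}\le C(1+|DZ|^2)$. With \eqref{wb} and \eqref{ctl}, this implies
\begin{equation}\label{quad}
|(\partial_t+\Delta)Z|\le|\cL Z|+|b|\,|DZ|\le C(N+|DZ|^2).
\end{equation}
Duhamel's formula and \eqref{bessel} then yield
\begin{equation}\label{grad}
|DZ(t,\bx)|\le\Bigl(\frac{V(\tau)}{2\tau}\Bigr)^{1/2}+C_2\sqrt\tau\,\sup_{r\in[t,t+\tau]}\bigl(N+\|DZ(r,\cdot)\|_\infty^2\bigr).
\end{equation}

Let $M$ be the maximum of $\bar\tau(t)^{1/2}|DZ(t,\bx)|$, attained at $(t,\bx)$. We may assume $M\ge1$, so that $t<T$. Write $\bar\tau=\bar\tau(t)$. On $[t,t+\bar\tau/2]$ we have $\bar\tau(r)\ge\bar\tau/2$, hence $N+|DZ|^2\le3M^2/\bar\tau$. Put $\kappa=\min\{1/2,1/(6C_2)\}$ and $\tau_0=\kappa^2\bar\tau/M^2$, and take $\tau$ from Lemma \ref{hole}. Multiplying \eqref{grad} by $\bar\tau^{1/2}$, we find
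\[
M\le\frac{CM}\kappa\Bigl(\frac\kappa M\Bigr)^{\gamma}+\frac M2 .
\]
Therefore $M\le C$, that is, $|DZ|^2\le C(N+(T-t)^{-1})$.

It remains to treat times close to $T$. Let $n=N+\Lambda^2$, and let $M(t)$ be the supremum of $|DZ|$ over times in $[t,T]$. By (H1) and (H2), $M(T)=\sup|Dg|\le C\Lambda$. Duhamel's formula up to time $T$, \eqref{bessel} and \eqref{quad} give
\[
M(t)\le C\sqrt n+C\sqrt{T-t}\,\bigl(n+M(t)^2\bigr).
\]
By continuity, $M(t)\le2C\sqrt n$ when $T-t\le c/n$, for a small constant $c>0$. When $T-t\ge c/n$, the previous estimate gives $|DZ|^2\le Cn$. This proves \eqref{DZ} and Theorem \ref{thA}. \qed

\medskip
When $N\ge\Lambda^2$ we now know that $|b|\le C\sqrt N$. This has the following consequence for linear equations, proved in the Appendix. For a family $f=(f^l)$ of real functions, write $|f|_q=(\sum_l|f^l|^q)^{1/q}$ and $|Df|_q=(\sum_l|Df^l|^q)^{1/q}$.

\begin{Lemma}\label{lin}
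Let $N\ge\Lambda^2$ and $q\in\{3/2,2\}$. Every smooth periodic $f(t,\bx)$ with values in $\ell^q$ satisfies
\[
\sup|Df|_q\le C\bigl(\sqrt N\sup|f|_q+N^{-1/2}\sup|\cL f|_q+\sup|Df(T,\cdot)|_q\bigr).
\]
\end{Lemma}

\section{A game with unbounded strategies -- proof of Theorem \ref{thB}}\label{s5}

In this section $d=1$, $s=2$, $\beta=0$ and $H=p^2/2$, so that $b^i=-D_iv^i$. The game depends on a parameter $\eps>0$, which is fixed below $T/2$ and below a small absolute constant. We translate time so that the terminal time is $\eps$, and work on $[-\eps,\eps]$. The constants $c,C$ are absolute; in particular they do not depend on $\eps$. The number $N$ is always taken large in terms of all other parameters.

\subsection{Construction of the terminal cost}
For a trigonometric polynomial $\varphi$, set $\varphi_t=e^{-t\partial_y^2}\varphi$, so that $(\partial_t+\partial_y^2)\varphi_t=0$ for all $t\in\R$. Let
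\[
\psi(y)=\cos y-\cos2y,\qquad\phi(y)=\sin y-\cos y .
\]
Note that $\psi(0)=\psi'(0)=0$, $\psi''(0)=3$ and $\phi'(0)=\phi''(0)=1$. For $|z|\le2$, define
\[
u(t,y,z)=z-2\log\bigl(1+\eps z\phi_t(y)\bigr),\qquad k(t,y,z)=\frac{\psi_t(y)+\eps z(\psi\phi)_t(y)}{1+\eps z\phi_t(y)} .
\]
By the Hopf--Cole transform, and because $k$ is a quotient of two solutions of the backward heat equation,
\begin{equation}\label{uk}
(\partial_t+\partial_y^2)u=\tfrac12(\partial_yu)^2,\qquad(\partial_t+\partial_y^2)k=\partial_yu\,\partial_yk,\qquad k(0,\cdot,z)=\psi .
\end{equation}
Put $\Gamma_t=\psi_t\phi_t-(\psi\phi)_t$ and
\[
J(t,y,z)=-\frac{\partial_zk}{2\eps t}=\frac{\Gamma_t(y)}{2t\,(1+\eps z\phi_t(y))^2},\qquad\cJ(t,m)=\min_{|z|\le2}\la J(t,\cdot,z),m\ra .
\]
From $\Gamma_0=0$ and $(\partial_t+\partial_y^2)\Gamma_t=2\psi_t'\phi_t'$ we get
\[
\Gamma_t=2t\,\psi'\phi'-2t^2\bigl(\psi'''\phi'+\psi''\phi''+\psi'\phi'''\bigr)+O(t^3).
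\]
So $J$ is smooth across $t=0$, with derivatives bounded uniformly in $\eps$. Moreover, for $|t|\le\eps$,
\begin{equation}\label{J}
J(0,\cdot,z)=\frac{\psi'\phi'}{(1+\eps z\phi)^2},\qquad\bigl|(\partial_t+\partial_y^2)J-\psi''\phi''\bigr|\le C\eps .
\end{equation}

Fix a smooth nondecreasing function $\varsigma:(-2,2)\to\R$ that vanishes on $[-1,1]$ and tends to $\pm\infty$ at $\pm2$. If $0<t\le\eps$ and $\cJ(t,m)>0$, the equation
\begin{equation}\label{root}
\varsigma(z)-\la k(t,\cdot,z),m\ra=0
\end{equation}
has a unique root $z=\zeta(t,m)$, since the $z$-derivative of its left side is at least $2\eps t\cJ(t,m)$. The root stays in a compact subset of $(-2,2)$. It is smooth in $(t,m)$ by the implicit function theorem.

The compact sets $\{\cJ(\eps,\cdot)\ge\eps/2\}$ and $\{\cJ(\eps,\cdot)\le\eps/4\}$ are disjoint. By the Stone--Weierstrass theorem, there is a smooth function $\omega(m)\in[0,1]$ of finitely many Fourier coefficients of $m$ that equals $1$ on the first set and $0$ on the second. We define
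\begin{equation}\label{G}
\Theta(m)=\omega(m)\zeta(\eps,m),\qquad G(y,m)=u\bigl(\eps,y,\Theta(m)\bigr),
\end{equation}
with $\Theta=0$ where $\omega=0$. This cost is smooth and satisfies (H0)--(H2). The constant $K$ is absolute, while $\Lambda$ depends on $\eps$.

\begin{Remark}
Where it is defined, $u(t,y,\zeta(t,m))$ is a classical solution of the master equation. Its characteristics with $|z|\le1$ all lie on the hyperplane $\la\psi,m\ra=0$ at time $0$, so a shock of full strength appears there at once.
\end{Remark}

\subsection{Reduction to a scalar function}
Let $\theta(t,\bx)\in[-2,2]$ solve $\cL\theta=0$ with $\theta(\eps,\bx)=\Theta(m_{\bx})$. Set $\kappa_i=1-2\eps\phi_t(x_i)\in[\frac12,2]$.

\begin{Lemma}\label{red}
On $[-\eps,\eps]\times\T^N$ we have $|\partial_yw|\le C\eps$ and, for $N$ large,
\begin{equation}\label{star}
D_iv^i=-2\eps\theta\phi'(x_i)+\kappa_iD_i\theta+\xi_i+\xi_i',\qquad D_jv^i=\kappa_iD_j\theta+\xi_{ij}\quad(j\ne i),
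\end{equation}
where
\[
\frac1N\sum_i\xi_i^2+\frac1{N^2}\sum_{i\ne j}\xi_{ij}^2\le C\eps^3,\qquad\frac1N\sum_i|\xi_i'|\le CN^{-1/6}.
\]
\end{Lemma}

\begin{proof}
\emph{First step.} The time interval has length $2\eps$, and $\|\partial_yG\|_{C^2}\le C\eps$. Hence \eqref{duh} and Lemma \ref{reg} give $\|\partial_yw\|_{C^2}\le C\eps$. Let
\[
f=w-\theta\,(1-2\eps\phi_t).
\]
Then $(\cL+\partial_y^2)f=\frac12(\partial_yw)^2$ and $\|f(\eps,\cdot,\bx)\|_{C^2}\le C\eps^2$. By \eqref{duh}, $\|f\|_{C^2}\le C\eps^2$. Also $\|\cL f\|\le C$ by \eqref{wb}. Lemma \ref{lin}, with $q=2$ and an orthonormal basis of $\cH$, shows that $|Df|\le C\eps^2\sqrt N$ for $N$ large. It\^o's formula for $\theta^2$ and for $\|f\|^2$ gives, along $\bX$,
\[
\E\int_t^\eps|D\theta|^2\ud r\le C,\qquad\E\int_t^\eps|Df|^2\ud r\le C\eps^3 .
\]

\emph{Second step.} Following Lemma \ref{eqe}, write $e=e_L+e_Q$, where $\cL e_L=L$, $\cL e_Q=Q$, and both vanish at time $\eps$. We have
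\[
L^i=4\eps\phi_t'(x_i)D_i\theta-2\partial_yD_if(x_i),\qquad\text{so}\qquad|L|_2\le C(\eps|D\theta|+|Df|).
\]
By the first step and the Cauchy--Schwarz inequality in time, $|e_L|_2\le\E\int_t^\eps|L|_2\ud r\le C\eps^{3/2}$. By \eqref{energy}, $|e_Q|_1\le C$. By \eqref{DZ}, $|L|_2\le C\sqrt N$ and $|Q|_1\le CN$. Lemma \ref{lin} therefore yields, for $N$ large,
\[
|De_L|_2\le C\eps^{3/2}\sqrt N,\qquad|De_Q|_{3/2}\le C\sqrt N .
\]

\emph{Third step.} By \eqref{dec}, the identities \eqref{star} hold with
\begin{gather*}
\xi_i=\bigl(p^i+2\eps\theta\phi'(x_i)\bigr)+D_if(x_i)+D_ie_L^i,\\
\xi_i'=D_ie_Q^i,\qquad\xi_{ij}=D_jf(x_i)+D_je^i .
\end{gather*}
The bracket is $O(\eps^2)$. The bounds on $\xi_i$ and $\xi_{ij}$ follow from those on $Df$ and $De_L$, and from $|De|^2\le CN$. H\"older's inequality gives $\frac1N\sum_i|\xi_i'|\le N^{-2/3}|De_Q|_{3/2}\le CN^{-1/6}$.
\end{proof}

\subsection{Convergence before the shock}

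\begin{Lemma}\label{conv}
Let $0<t_1\le\eps/2$ and $\eta>0$. Then $\theta(t_1,\bx)-\zeta(t_1,m_{\bx})\to0$ as $N\to\infty$, uniformly over all $\bx$ such that $\la\psi''\phi'',m_{\bx}\ra\ge2$ and $\cJ(t_1,m_{\bx})\ge2\eta$.
\end{Lemma}

\begin{proof}
Start $\bX$ from $(t_1,\bx)$ and let $m_t=m_{\bX_t}$. Constants $C'$ may depend on $\eps,t_1,\eta$.

\emph{First step.} We check that $m_t$ stays in the domain of $\zeta$. For smooth $\varphi(t,y)$, It\^o's formula gives
\[
\la\varphi(t),m_t\ra=\la\varphi(t_1),m_{t_1}\ra+\int_{t_1}^t\bigl\la(\partial_t+\partial_y^2-\partial_yw\,\partial_y)\varphi,m_r\bigr\ra\ud r+\mathcal E_t .
\]
The error $\mathcal E$ consists of a martingale and of the contribution of the differences $D_iv^i-p^i$. By Doob's inequality and Proposition \ref{prop}, $\E\sup_t|\mathcal E_t|\le C\|\partial_y\varphi\|_\infty N^{-1/2}$.

Take first $\varphi=\psi''\phi''$. As $\eps$ is small, $\la\psi''\phi'',m_t\ra\ge3/2$ on $[t_1,\eps]$ with probability tending to one. Take next $\varphi=J(\cdot,\cdot,z)$, with $z$ in a fine finite subset of $[-2,2]$. On the previous event, \eqref{J} and $|\partial_yw|\le C\eps$ show that the integrand is at least $3/2-C\eps\ge1$. Hence the event
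\[
\Omega_N=\bigl\{\cJ(t,m_t)>\eta+t-t_1\ \text{ for all }t\in[t_1,\eps]\bigr\}
\]
has probability tending to one, uniformly in $\bx$. Let $\sigma$ be the first time at which $\cJ(t,m_t)\le\eta$, with $\sigma=\eps$ if there is none. On $\Omega_N$ we have $\sigma=\eps$ and $\Theta(m_\eps)=\zeta(\eps,m_\eps)$.

\emph{Second step.} View $\zeta=\zeta(t,m_{\bx})$ as a function of $(t,\bx)$ on the set where $t\ge t_1$ and $\cJ\ge\eta$. Let $A=\varsigma'(\zeta)-\la\partial_zk,m_{\bx}\ra\ge2\eps t_1\eta$. Differentiating \eqref{root}, we find
\[
\partial_t\zeta=\frac{\la\partial_tk,m_{\bx}\ra}{A},\qquad D_i\zeta=\frac{\partial_yk(t,x_i,\zeta)}{NA},\qquad\Bigl|D_i^2\zeta-\frac{\partial_y^2k(t,x_i,\zeta)}{NA}\Bigr|\le\frac{C'}{N^2}.
\]
Put $U=u(t,y,\zeta)$ and $R=w-U$. By \eqref{uk},
\[
\Bigl|\cL\zeta-\frac1{NA}\sum_i\bigl(\partial_yU(x_i)-D_iv^i\bigr)\partial_yk(t,x_i,\zeta)\Bigr|\le\frac{C'}N .
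\]
With \eqref{ctl}, this gives
\begin{equation}\label{Lz}
|\cL\zeta|+|D\zeta|^2\le C'\bigl(\|R\|_{C^1}+N^{-1/2}|DZ|+N^{-1}\bigr).
\end{equation}
Moreover
\[
(\cL+\partial_y^2)R=\tfrac12\,\partial_y(w+U)\,\partial_yR-\partial_zu\,\cL\zeta-\partial_z^2u\,|D\zeta|^2 .
\]
We apply \eqref{duh} to $R$ between $t$ and $\sigma$ and estimate in $C^1$. For the first term on the right we use $\|P^y_r\varphi\|_{C^1}\le Cr^{-1/2}\|\varphi\|_\infty$. The other two terms are smooth in $y$, and for them we use \eqref{Lz} and \eqref{energy}. At time $\sigma$, $R$ is bounded in $C^1$ and vanishes on $\Omega_N$. So $\alpha(t)=\E[\mathbf 1_{\{t<\sigma\}}\|R(t,\cdot,\bX_t)\|_{C^1}]$ satisfies
\[
\alpha(t)\le C'\,\mathbb P(\Omega_N^c)+C'N^{-1/2}+C'\int_t^\eps(r-t)^{-1/2}\alpha(r)\ud r .
\]
The singular Gronwall lemma \cite[Lemma 7.1.1]{He} gives $\sup\alpha\to0$. By \eqref{Lz}, $\E\int_{t_1}^\sigma|\cL\zeta|\ud r\to0$. Therefore
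\[
\theta(t_1,\bx)=\E\,\Theta(m_\eps)=\E\,\zeta(\sigma,m_\sigma)+o(1)=\zeta(t_1,m_{\bx})+o(1).\qedhere
\]
\end{proof}

\subsection{Lower bound inside the shock}
We now prove Theorem \ref{thB} for the cost \eqref{G}.

\smallskip
\emph{First step. Choice of a distribution on the shock.}
Let $y_1=5\pi/6$. Then $\psi(y_1)<0$, and $|\psi'|\ge3/2$ on the arc $I=\{|y-y_1|<1/10\}$. For $0<\rho\le\eps$, let
\[
\bar m=(1-\nu)\delta_\rho+\nu\delta_{y_1},
\]
where $\nu$ is determined by $\la\psi,\bar m\ra=0$, and put $a=\la|\psi'|^2,\bar m\ra$. Taylor expansion at $0$ gives
\begin{equation}\label{mbar}
c\rho^2\le\nu,a\le C\rho^2,\qquad\la\psi'\phi',\bar m\ra\ge\tfrac52\rho,\qquad\la\psi''\phi'',\bar m\ra>2,\qquad\cJ(0,\bar m)>\rho .
\end{equation}
Define
\[
S(\bx)=\la\psi,m_{\bx}\ra,\qquad\Pi(\bx)=\sum_{l\ge1}e^{-l}\Bigl|\int e^{\mathrm il y}(m_{\bx}-\bar m)(\mathrm dy)\Bigr|^2 .
\]
The quantity $\Pi$ tends to $0$ exactly when $m_{\bx}\to\bar m$ weakly, and $\Pi\le CW_1(m_{\bx},\bar m)^2$. Since $|b|\le C\sqrt N$,
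\begin{equation}\label{SP}
N|D_jS|+|\cL S|\le C,\qquad N|D_j\Pi|+|\cL\Pi|\le C\sqrt\Pi+C/N .
\end{equation}
Choose $r_0>0$ such that $\la\psi''\phi'',m_{\bx}\ra\ge2$ and $\cJ(t,m_{\bx})\ge\rho$ whenever $\Pi(\bx)\le2r_0$ and $0\le t\le r_0$.

Let $\tau>0$ be small in terms of $\eps$ and $\rho$, and set $t_1=\tau^2$, $t_0=t_1-\tau$. Below, $o(1)$ denotes a quantity that tends to $0$ when first $N\to\infty$ and then $\tau\to0$. The constants in $O(\cdot)$ may depend on $\eps$ and $\rho$.

\smallskip
\emph{Second step. Location of the layer.}
By \eqref{uk} and \eqref{root}, $|\varsigma(\zeta(t_1,m_{\bx}))-S(\bx)|<C_3\tau^2$ when $\Pi\le2r_0$. So $\pm S\ge C_3\tau^2$ forces $\pm\zeta>1$, and Lemma \ref{conv} gives
\begin{equation}\label{loc1}
\pm\theta(t_1,\bx)\ge\tfrac9{10}\qquad\text{if }\ \Pi\le2r_0,\ \ \pm S\ge C_3\tau^2 .
\end{equation}
By \eqref{SP}, with probability tending to one, $S(\bX)$ and $\Pi(\bX)$ move by at most $C\tau$ during a time $\tau$. Since $\theta(r,\bX_r)$ is a bounded martingale, it follows that for $t\in[t_0,t_1]$,
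\begin{equation}\label{loc2}
\pm\theta(t,\bx)>\tfrac34\qquad\text{if }\ \Pi\le r_0,\ \ \pm S\ge C_4\tau .
\end{equation}

Take a configuration with $W_1(m_{\bx},\bar m)\le\tau^2$, and move every particle along the flow $\dot y=\psi'(y)$, forward and backward, for a time $O(\tau)$. Along this path $\Pi=O(\tau^2)$, and $S$ increases at rate at least $a/2$ from below $-C_4\tau$ to above $C_4\tau$. By \eqref{loc2} and continuity, the path contains points $\bx^\pm$ with
\[
\theta(t_0,\bx^\pm)=\pm\tfrac12,\qquad S(\bx^-)\le S(\bx^+).
\]
Let $\bar S(t,\bx)=S(\bx)+(t_1-t)\la\psi'',\bar m\ra$. Either $\bar S(t_0,\bx^+)\ge0$ or $\bar S(t_0,\bx^-)\le0$. So there are a sign $\iota\in\{-1,1\}$ and a point $\bx^*$ such that
\begin{equation}\label{xs}
\iota\theta(t_0,\bx^*)=\tfrac12,\qquad\iota\bar S(t_0,\bx^*)\ge0,\qquad\Pi(\bx^*)=O(\tau^2).
\end{equation}

\smallskip
\emph{Third step. Maximum principle.}
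Let $\chi(z)=\cos(2\pi(z-\frac12))$ and $\mu=\eps\rho/(8a)$. On the set where $t_0\le t\le t_1$, $\Pi\le r_0$ and $\frac14<\iota\theta<\frac34$, consider
\[
\Xi=\log\chi(\iota\theta)+\mu N\Sigma,\qquad\Sigma=\iota\bar S+\tfrac12\eps\rho\,(t_1-t)-\Pi .
\]
The function $\Xi$ tends to $-\infty$ as $\iota\theta$ approaches $\frac14$ or $\frac34$, so it attains its maximum. By \eqref{xs}, $\Xi(t_0,\bx^*)\ge\mu N(\frac12\eps\rho\tau-O(\tau^2))$. By \eqref{loc1}, $\Xi\le\mu NC_3\tau^2$ at time $t_1$. The maximum is therefore positive and attained at a point $(t,\bx)$ with $t<t_1$. There $\Sigma>0$, so \eqref{loc2} gives $\Pi=O(\tau)<r_0$. Hence, at this point,
\[
D\Xi=0,\qquad\cL\Xi\le0,\qquad W_1(m_{\bx},\bar m)=o(1).
\]
All functions are evaluated at $(t,\bx)$ from now on.

By \eqref{SP}, $\iota ND_j\Sigma=\psi'(x_j)+o(1)$ uniformly in $j$, so $N|D\Sigma|^2=a+o(1)>0$. The equation $D\Xi=0$ then forces $\chi'\ne0$, and with $\lambda=-\mu\chi/\chi'$ it reads
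\begin{equation}\label{par}
D_j\theta=\lambda\,\iota ND_j\Sigma=\lambda\bigl(\psi'(x_j)+o(1)\bigr).
\end{equation}
Since $\cL\theta=0$ and $(\log\chi)''=-4\pi^2-(\chi'/\chi)^2$, the inequality $\cL\Xi\le0$ becomes
\begin{equation}\label{up}
\cL\Sigma\le\Bigl(\frac{4\pi^2\lambda^2}\mu+\mu\Bigr)N|D\Sigma|^2\le2a\Bigl(\frac{4\pi^2\lambda^2}\mu+\mu\Bigr).
\end{equation}
On the other hand,
\[
\cL\Sigma=\iota\la\psi'',m_{\bx}-\bar m\ra-\frac\iota N\sum_i\psi'(x_i)D_iv^i-\tfrac12\eps\rho-\cL\Pi .
\]
The first and last terms are $o(1)$. In the second we insert \eqref{star} and \eqref{par}, and we treat the $\xi_i$ by the Cauchy--Schwarz inequality. Using $\iota\theta\ge\frac14$ and \eqref{mbar}, we get
\begin{equation}\label{low}
\cL\Sigma\ge\tfrac54\eps\rho-3a|\lambda|-C\eps^{3/2}\rho-\tfrac12\eps\rho-o(1)\ge\tfrac12\eps\rho-3a|\lambda| .
\end{equation}
As $\frac12\eps\rho=4a\mu$, \eqref{up} and \eqref{low} give $2\le3|\lambda|/\mu+8\pi^2(\lambda/\mu)^2$. Consequently
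\begin{equation}\label{lam}
|\lambda|\ge\mu/8\ge c\,\eps/\rho .
\end{equation}

\smallskip
\emph{Last step.}
Let $\mathcal O=\{j:x_j\in I\}$, so that $|\mathcal O|/N=\nu+o(1)$. By \eqref{par}, $|\kappa_iD_j\theta|\ge|\lambda|/2$ for all $j\in\mathcal O$ and all $i$. We average \eqref{star} and use the Cauchy--Schwarz inequality on the errors. Both
\[
\frac1{|\mathcal O|}\sum_{j\in\mathcal O}|D_jv^j|\qquad\text{and}\qquad\frac1{|\mathcal O|(N-1)}\sum_{j\in\mathcal O}\sum_{i\ne j}|D_jv^i|
\]
are then at least $\frac12|\lambda|-C\eps-C\eps^{3/2}\nu^{-1/2}-o(1)$. By \eqref{mbar}, \eqref{lam} and $\rho\le\eps$, this is at least $c\eps/\rho$, provided $\eps$ is below an absolute constant.

Jensen's inequality now shows that, for $q\ge2$ and all large $N$,
\[
\min\Bigl\{\frac1N\sum_j|D_jv^j|^q,\ \frac1{N^2}\sum_{i\ne j}|D_jv^i|^q\Bigr\}\ge c\rho^2\Bigl(\frac{c\eps}\rho\Bigr)^q
\]
at some point $(t,\bx)$. The case $q=2$ is \eqref{B1}. The game does not depend on $\rho$, so for $q>2$ we may let $\rho\to0$, which gives \eqref{B2}. The last assertion of the theorem follows by symmetry of the players. \qed

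\section{Appendix}

\subsection{Proof of Lemma \ref{reg}}
The maximum principle applied to \eqref{eqs} bounds $|v^i|$ and $|w|$ by $M=\sup|g|+T\sup|h(\cdot,0,\cdot)|$.

For the Lipschitz bound in $y$ we follow Ishii and Lions \cite{IL}. By (H1), $|h|\le K'(1+|p|^2)$ for a constant $K'$. Set
\[
A=K'+1,\qquad\varpi(r)=A^{-1}\log(1+Br),\qquad r_1=(e^{2AM}-1)/B .
\]
Then $\varpi''=-A(\varpi')^2$ and $\varpi(r_1)=2M$. Choose $B$ so large that $\varpi'\ge\max\{1,\sup|D_yg|\}$ on $[0,r_1]$. Suppose that
\[
F=w(t,y,\bx)-w(t,y',\bx)-\varpi(|y-y'|),\qquad y,y'\in\R^d,\quad|y-y'|\le r_1,
\]
has a positive maximum. At the maximum, $t<T$ and $0<|y-y'|<r_1$. The gradients $D_yw$ at $y$ and $y'$ coincide and have norm $\varpi'$. We take second variations in $(y,y')$ along $(\xi,\xi)$ for $\xi$ orthogonal to $y-y'$, and along $(\xi,-\xi)$ for $\xi$ parallel to it. Their sum gives $\Delta_yw(y)-\Delta_yw(y')\le4\varpi''$. Hence
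\[
0\ge\cL F\ge-4\varpi''-2K'\bigl(1+(\varpi')^2\bigr)\ge4(\varpi')^2>0,
\]
a contradiction. So $F\le0$ and $|D_yw|\le B/A$.

Finally, let $a_l(t)=\sup_{\bx}\|w(t,\cdot,\bx)\|_{C^l}$, and assume $a_{l-1}\le C$ for some $2\le l\le s+2$. The derivatives of $w$ of order $l$ enter linearly in those of $h(\cdot,D_yw,\bx)$ of order $l-1$. Thus $\|h(\cdot,D_yw,\bx)\|_{C^{l-1}}\le C(1+a_l)$, and \eqref{duh} gives
\[
a_l(t)\le K+C\int_t^T(r-t)^{-1/2}\bigl(1+a_l(r)\bigr)\ud r .
\]
The singular Gronwall lemma yields $a_l\le C$, and we conclude by induction on $l$. \qed

\subsection{Proof of Lemma \ref{lin}}
Let $\varphi$ be a real function and $n$ a unit vector. Then
\[
n\cdot DP_r\varphi(\bx)=(2r)^{-1/2}\,\E\bigl[\varphi(\bx+\sqrt{2r}\xi)\,n\cdot\xi\bigr],
\]
and $n\cdot\xi$ is a one-dimensional standard Gaussian variable. H\"older's inequality gives $|DP_r\varphi|^q\le Cr^{-q/2}P_r|\varphi|^q$ with an absolute constant. Summing over coordinates,
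\[
|DP_rf|_q\le Cr^{-1/2}\sup|f|_q .
\]
We also have $|DP_rf|_q\le\sup|Df|_q$ and $|b\cdot Df|_q\le C\sqrt N|Df|_q$. For $\kappa\in(0,1)$, Duhamel's formula on $[t,\min\{t+\kappa/N,T\}]$ therefore gives
\[
|Df(t,\bx)|_q\le C\sqrt{\frac N\kappa}\,\sup|f|_q+\sup|Df(T,\cdot)|_q+C\sqrt{\frac\kappa N}\Bigl(\sup|\cL f|_q+\sqrt N\sup|Df|_q\Bigr).
\]
We take the supremum over $(t,\bx)$ and choose $\kappa$ small enough to absorb the last term. \qed

\begin{thebibliography}{99}

\bibitem{AS} N.~I. Al-Najjar and R. Smorodinsky, Pivotal players and the characterization of influence, \emph{J. Econom. Theory} 92 (2000), 318--342.

\bibitem{BF} A. Bensoussan and J. Frehse, Smooth solutions of systems of quasilinear parabolic equations, \emph{ESAIM Control Optim. Calc. Var.} 8 (2002), 169--193.

\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry and P.-L. Lions, \emph{The Master Equation and the Convergence Problem in Mean Field Games}, Ann. of Math. Stud. 201, Princeton University Press, 2019.

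\bibitem{CDFP} A. Cecchin, P. Dai Pra, M. Fischer and G. Pelino, On the convergence problem in mean field games: a two state model without uniqueness, \emph{SIAM J. Control Optim.} 57 (2019), 2443--2466.

\bibitem{CCD} J.-F. Chassagneux, D. Crisan and F. Delarue, A probabilistic approach to classical solutions of the master equation for large population equilibria, \emph{Mem. Amer. Math. Soc.} 280 (2022), no. 1379.

\bibitem{CJR} M. Cirant, J. Jackson and D.~F. Redaelli, A non-asymptotic approach to monotone stochastic differential games with many players, arXiv:2505.01526.

\bibitem{CR} M. Cirant and D.~F. Redaelli, A priori estimates and large population limits for some nonsymmetric Nash systems with semimonotonicity, arXiv:2406.10822.

\bibitem{DJS} S. Daudin, J. Jackson and B. Seeger, A selection principle for submodular potential mean field games, arXiv:2612.15559.

\bibitem{DFT} F. Delarue and R. Foguen Tchuendom, Selection of equilibria in a linear quadratic mean-field game, \emph{Stochastic Process. Appl.} 130 (2020), 1000--1040.

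\bibitem{FLP} D. Fudenberg, D.~K. Levine and W. Pesendorfer, When are nonanonymous players negligible?, \emph{J. Econom. Theory} 79 (1998), 46--71.

\bibitem{He} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HMC} M. Huang, R.~P. Malham\'e and P.~E. Caines, Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle, \emph{Commun. Inf. Syst.} 6 (2006), 221--251.

\bibitem{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990), 26--78.

\bibitem{JM} J. Jackson and A.~R. M\'esz\'aros, Unconditional well-posedness of the master equation for monotone mean field games of controls, arXiv:2601.22845.

\bibitem{La} D. Lacker, On the convergence of closed-loop Nash equilibria to the mean field game limit, \emph{Ann. Appl. Probab.} 30 (2020), 1693--1761.

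\bibitem{LF} D. Lacker and L. Le Flem, Closed-loop convergence for mean field games with common noise, \emph{Ann. Appl. Probab.} 33 (2023), 2681--2733.

\bibitem{LSU} O.~A. Lady\v zenskaja, V.~A. Solonnikov and N.~N. Ural'ceva, \emph{Linear and Quasilinear Equations of Parabolic Type}, American Mathematical Society, 1968.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, Mean field games, \emph{Jpn. J. Math.} 2 (2007), 229--260.

\bibitem{Lions} P.-L. Lions, \emph{Th\'eorie des jeux \`a champ moyen et applications}, lectures at the Coll\`ege de France, 2007--2012.

\bibitem{St} M. Struwe, On the H\"older continuity of bounded weak solutions of quasilinear parabolic systems, \emph{Manuscripta Math.} 35 (1981), 125--145.

\bibitem{XZ} H. Xing and G. \v Zitkovi\'c, A class of globally solvable Markovian quadratic BSDE systems and applications, \emph{Ann. Probab.} 46 (2018), 491--550.

\end{thebibliography}
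\end{document}
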